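\documentclass[oneside,english]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Liouville's theorem and first integrals]{Liouville's theorem and first integrals for geodesically equivalent Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bucataru associated to two geodesically equivalent Finsler metrics $F$ and $\widetilde{F}$ a characteristic polynomial whose coefficients are first integrals. We give a short, self-contained proof of his theorem. For every constant $\lambda$, the geodesics of $F$ are extremals of the Lagrangian $\widetilde{F}+\lambda F^2/2$. By Liouville's theorem, the Hessian determinant of this Lagrangian is an invariant density. Up to normalisation, this determinant is the characteristic polynomial.
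\end{abstract}

\maketitle

\section{Introduction}

A metric that shares its geodesics with another one has conservation laws. In Riemannian geometry, Matveev and Topalov obtained from such a pair a family of first integrals that are quadratic in the velocities, \cite{MT98}. Bucataru found the Finslerian counterpart of this family in \cite{Bucataru22}. In this note we derive his result from the conservation of phase volume for a single Lagrangian depending on a parameter.

Let $M$ be a smooth manifold of dimension $n\geq 2$, and let $(x^i,y^i)$ be induced coordinates on $T_0M=TM\setminus\{0\}$. Subscripts $x^i$ and $y^i$ denote partial derivatives, and $L_{yy}$ is the matrix $(L_{y^iy^j})$. A Finsler metric is a smooth positive function $F$ on $T_0M$, positively $1$-homogeneous in $y$, whose metric tensor $g=(F^2/2)_{yy}$ is non-degenerate. We assume neither positive definiteness nor reversibility. The angular metric of $F$ is
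$$
h=FF_{yy}=g-F_yF_y^{T},
$$
and homogeneity gives $hy=0$.

Two Finsler metrics $F$ and $\widetilde{F}$ are called projectively related, or geodesically equivalent, when each geodesic of one is an orientation preserving reparameterisation of a geodesic of the other. For such a pair, set
\begin{equation} \label{cpq}
\mathcal{H}=\frac{F}{\widetilde{F}}\,g^{-1}\widetilde{h}=Fg^{-1}\widetilde{F}_{yy}, \qquad
Q(\Lambda)=\det(\mathcal{H}+\Lambda I)=\sum_{\alpha=1}^n f_{\alpha}\Lambda^{\alpha}.
\end{equation}
There is no constant term because $\mathcal{H}y=0$, and $f_n=1$.

\begin{thm}[{\cite[Theorem 1.1]{Bucataru22}}] \label{mainthm}
Let $F$ and $\widetilde{F}$ be projectively related Finsler metrics, and let $S$ be the geodesic spray of $F$. Then $S(f_{\alpha})=0$ for all $\alpha\in\{1,\dots,n-1\}$.
\end{thm}

The idea is to add the \emph{length} Lagrangian of one metric to the \emph{energy} Lagrangian of the other:
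\begin{equation} \label{pencil}
L_{\lambda}=\widetilde{F}+\lambda\frac{F^2}{2}, \qquad \lambda\in\mathbb{R}.
\end{equation}
Two energies would not work, since their extremals are parameterised differently. Two lengths would not work either, since their sum has zero Hessian determinant. For the mixed choice \eqref{pencil}, the geodesics of $F$ are extremals and the Hessian determinant is $Q$, up to normalisation. The complete proof consists of two classical lemmas, both proved below, and the opening paragraph of Section \ref{secproof}.

We know of two earlier proofs. The original one, \cite{Bucataru22}, constructs $n$ invariant forms of top degree on the projective sphere bundle. It matches them with the $f_{\alpha}$ by expanding a determinant into double sums over permutations. The shorter one is due to Bucataru and Constantinescu, \cite{BC23}. They introduce the nonlinear connection of $S$ and its dynamical covariant derivative $\nabla$, differentiate the Euler--Lagrange equations along the fibres, and separate the symmetric part to get $\nabla g=0$ and $\nabla\widetilde{F}_{yy}=0$. This gives the stronger conclusion $\nabla\mathcal{H}=0$, from which one passes to the scalar invariants of $\mathcal{H}$. The proof below uses no sphere bundle and no expansion over permutations. It also uses no connection, no coefficients of the spray, and no transport equation for $g$, $\widetilde{F}_{yy}$ or $\mathcal{H}$. The integral $f_1$ was known before these works: see Lang \cite{Lang19} for surfaces and \cite[Lemma 3.1]{BCC21} for any dimension.

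The mechanism we use comes from analytical mechanics. Hojman and Harleston obtained constants of motion from the Hessians of two Lagrangians with the same extremals, \cite{HH81}. Cari\~nena and Ibort explained these constants through the top power of a pencil of invariant $2$-forms, \cite{CI83}; see also \cite[\S 6]{CRO09}. Pencils of invariant $2$-forms were applied to geodesic equivalence in \cite{MT98} and by Tabachnikov in \cite{T99}. Our contribution is the observation that the choice \eqref{pencil}, in which one Lagrangian is degenerate, lets this mechanism produce Theorem \ref{mainthm} at once. We have not found this observation in the literature.

\section{Euler--Lagrange equations for projectively related metrics}

For a smooth function $L$ on $T_0M$ and a regular curve $x(t)$, with $y=\dot{x}$, write
$$
E_i(L)=\frac{d}{dt}L_{y^i}-L_{x^i}.
$$
The geodesics of $F$ are the solutions of $E_i(F^2/2)=0$. Their velocity curves are the integral curves of the spray $S$, so $S(x^i)=y^i$. Thus $E_i(L)$ vanishes along all geodesics of $F$ if and only if
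\begin{equation} \label{el}
S(L_{y^i})=L_{x^i}, \qquad i=1,\dots,n.
\end{equation}
These equations are linear in $L$, and $F^2/2$ satisfies them by definition. The next lemma records conservation of energy and the classical Rapcs\'ak equation.

\begin{lem} \label{lemel}
We have $S(F)=0$. If $\widetilde{F}$ is projectively related to $F$, then $L=\widetilde{F}$ satisfies \eqref{el}.
\end{lem}

\begin{proof}
Along any regular curve, $\frac{d}{dt}(y^iL_{y^i}-L)=y^iE_i(L)$. For $L=F^2/2$, the expression in parentheses equals $F^2/2$. Hence $F$ is constant along its geodesics.

In the same way, $\widetilde{F}$ is constant along its own geodesics, so on them $0=E_i(\widetilde{F}^2/2)=\widetilde{F}E_i(\widetilde{F})$. The functions $\widetilde{F}_{y^i}$ and $\widetilde{F}_{x^i}$ are homogeneous of degrees $0$ and $1$. A change of parameter $t=t(s)$ with $t'(s)>0$ therefore only multiplies $E_i(\widetilde{F})$ by $t'(s)$. So $E_i(\widetilde{F})=0$ along the geodesics of $F$ as well.
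\end{proof}

\section{Invariant volume forms on the slit tangent bundle $T_0M$}

The following lemma is Liouville's theorem in Lagrangian variables. It does not require $L_{yy}$ to be invertible. We work in one induced chart, which suffices because Theorem \ref{mainthm} is local.

\begin{lem} \label{liouville}
If $L$ satisfies \eqref{el}, then the form
$$
\Omega_L=\det(L_{yy})\, dy^1\wedge dx^1\wedge\cdots\wedge dy^n\wedge dx^n
$$
is invariant by the geodesic flow: $\mathcal{L}_S\Omega_L=0$.
\end{lem}

\begin{proof}
Let $\theta=L_{y^i}dx^i$. By \eqref{el},
$$
\mathcal{L}_S\theta=L_{x^i}dx^i+L_{y^i}dy^i=dL.
$$
Hence $d\theta$ is invariant, and so is
$$
\frac{1}{n!}(d\theta)^n=dL_{y^1}\wedge dx^1\wedge\cdots\wedge dL_{y^n}\wedge dx^n.
$$
Every $dx^j$ already occurs in this product, so each $dL_{y^i}$ may be replaced by $L_{y^iy^j}dy^j$. The product is therefore $\Omega_L$.
\end{proof}

\section{Proof of Theorem \ref{mainthm} and special cases} \label{secproof}

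\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{lemel} and linearity, the Lagrangian $L_{\lambda}$ of \eqref{pencil} satisfies \eqref{el} for every constant $\lambda$. By Lemma \ref{liouville}, the forms $\Omega_{L_{\lambda}}$ and $\Omega_{F^2/2}$ are both invariant. The second one vanishes nowhere, so their ratio
$$
\frac{\det(\widetilde{F}_{yy}+\lambda g)}{\det g}
=\det\left(\frac{\mathcal{H}}{F}+\lambda I\right)
=\sum_{\alpha=1}^n f_{\alpha}F^{\alpha-n}\lambda^{\alpha}
$$
is a first integral. This holds for all $\lambda$, so each coefficient $f_{\alpha}F^{\alpha-n}$ is a first integral. Since $S(F)=0$, we get $S(f_{\alpha})=0$.
\end{proof}

The rest of this section is not needed for the proof.

The tensor $\mathcal{H}$ is $0$-homogeneous, so the $f_{\alpha}$ stay constant on a geodesic after any orientation preserving change of parameter. They are thus first integrals of every metric in the projective class of $F$.

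The two integrals computed explicitly in \cite{Bucataru22} are
$$
f_{n-1}=\frac{F}{\widetilde{F}}\,g^{ij}\widetilde{h}_{ij}, \qquad
f_1=\frac{F^{n+1}}{\widetilde{F}^{n+1}}\,\frac{\det\widetilde{g}}{\det g}.
$$
The first is the trace of $\mathcal{H}$. For the second, note that $\widetilde{h}$ is symmetric and $\widetilde{h}y=0$, so its adjugate is $\kappa\, yy^T$ for some function $\kappa$. Then
$$
\det\widetilde{g}=\det(\widetilde{h}+\widetilde{F}_y\widetilde{F}_y^{T})=\kappa\widetilde{F}^2.
$$
On the other hand, $f_1\det g$ is the coefficient of $\Lambda$ in $\det\bigl((F/\widetilde{F})\widetilde{h}+\Lambda g\bigr)$, which is
$$
(F/\widetilde{F})^{n-1}\operatorname{Tr}(\kappa\, yy^Tg)=(F/\widetilde{F})^{n-1}\kappa F^2.
$$
Eliminating $\kappa$ gives the formula.

\begin{rem}
With the same two Lagrangians, one can also avoid differential forms and the parameter $\lambda$, by using the classical reciprocity relation of Helmholtz in place of Liouville's theorem.

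Fix a geodesic $\gamma$ of $F$ and a chart around $\gamma(0)$. Let $b$ be the position at time $\tau$ of the geodesic with initial data $(a,u)$. Since $\partial b/\partial u=\tau I+O(\tau^2)$, for small $\tau>0$ the endpoints $(a,b)$ are coordinates on the geodesics $[0,\tau]\to M$ near $\gamma$. Let $u(a,b)$ and $v(a,b)$ be the initial and final velocities, and let $W(a,b)=\int_0^{\tau}L\,dt$ be the action. If $L$ satisfies \eqref{el}, the first variation of $W$ consists only of boundary terms:
$$
W_{a^i}=-L_{y^i}(a,u), \qquad W_{b^j}=L_{y^j}(b,v).
$$
The equality $W_{a^ib^j}=W_{b^ja^i}$ then reads
$$
L_{yy}(a,u)\,U=V\,L_{yy}(b,v), \qquad U=\frac{\partial u}{\partial b}, \quad V=-\left(\frac{\partial v}{\partial a}\right)^{T}.
$$
Neither $U$ nor $V$ depends on $L$, and $U$ is invertible. Write this identity for $L=F^2/2$ and for $L=\widetilde{F}$, eliminate $V$, and use $F(a,u)=F(b,v)$. The result is
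$$
\mathcal{H}(b,v)=U^{-1}\mathcal{H}(a,u)\,U.
$$
Thus $Q$ is the same at $\dot{\gamma}(0)$ and $\dot{\gamma}(\tau)$ for all small $\tau>0$, which again gives $S(f_{\alpha})=0$.
\end{rem}

\end{document}
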